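\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bomega}{{\boldsymbol{\omega}}}
\newcommand{\btheta}{{\boldsymbol{\theta}}}
\newcommand{\f}{{\mathbf{f}}}
\newcommand{\x}{{\mathbf{x}}}
\newcommand{\y}{{\mathbf{y}}}
\newcommand{\s}{{\mathbf{s}}}
\newcommand{\1}{{\mathbf{1}}}
\newcommand{\0}{{\mathbf{0}}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\psync}{\mathcal{P}_{\mathsf{sync}}}

\begin{document}

\title{A short proof of the synchronization phase transition\\
for the finite-$N$ Kuramoto model}
\author{Claude}
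\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bronski, DeVille and Park proved that $N$ Kuramoto oscillators with Gaussian
frequencies and coupling $\delta\sqrt{2\ln N}/(N+1)$ have a stable, fully
synchronous solution with probability tending to $0$ if $\delta<1$, and to $1$
if $\delta\ge2$. We give a short, self-contained proof. Existence comes from
the intermediate value theorem in one variable, and stability from one use of
the Cauchy--Schwarz inequality. The same argument gives the limit $1$ for every
$\delta\ge1$, which confirms the threshold suggested by their simulations. As
complements, we give brief proofs of their index and convexity theorems and
find the limit law inside the transition.
\end{abstract}

\section{Introduction}

\subsection{History of the problem}

The Kuramoto model~\cite{Kuramoto,Strogatz} describes oscillators with
different natural frequencies that are pulled together by a sinusoidal
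coupling. A basic question is how strong the coupling must be before all of
them can lock to one frequency. For Gaussian frequencies, Bronski, DeVille and
Park~\cite{BDP} found the order of magnitude of the answer and located the
constant within a factor of two. Their proof passes through an index theorem
for the Jacobian, the convexity of the set of synchronizable frequencies, and
the inclusion of a lattice Voronoi cell in the closure of that set.

The shortest earlier route known to us uses the theorem of D\"orfler and
Bullo~\cite{DB} that locking occurs once the total coupling exceeds the spread
of the frequencies. That theorem is proved dynamically: one shows that
confinement of the phases to an arc persists in time, and then that the
velocities converge under a time-dependent consensus equation. Bronski, Carty
and DeVille~\cite{BCD} identified this condition with the Voronoi cell, and
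used extreme value theory to bound the probability of locking for general
distributions. See~\cite{Ling,GGA} for related sufficient conditions. The
factor of two arises because the underlying configurations lie in a quarter
circle, where all the weights $\cos(\theta_i-\theta_j)$ are nonnegative.

A second line of work describes locked states through a scalar
self-consistency equation. It goes back to Kuramoto~\cite{Kuramoto} and
Ermentrout~\cite{Ermentrout}. For finite $N$, Verwoerd and Mason~\cite{VM} used
it to characterize existence. Aeyels and Rogge~\cite{AR} and Mirollo and
Strogatz~\cite{MS} obtained exact, implicit stability criteria by analyzing the
spectrum of the Jacobian.

We borrow the self-consistency equation from this second line of work. What we
add is an elementary estimate, Lemma~\ref{lem:stable}, which replaces the
spectral analysis and tolerates negative weights. The resulting proof needs no
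index count, no convex geometry and no study of trajectories. It also removes
the factor of two. The sharp constant could be extracted from the criteria
of~\cite{AR,MS} as well, but we have not found it proved in the literature.

\subsection{Problem Formulation}

Fix $N\ge2$ and $\gamma>0$, and let the natural frequencies be
$\chi_1,\dots,\chi_N$, with mean $\bar\chi$. As in~\cite{BDP}, we pass to the
frame rotating at speed $\bar\chi$. The frequencies become
$\omega_i=\chi_i-\bar\chi$, so that $\sum_i\omega_i=0$, and the model reads
\begin{equation}\label{eq:K}
 \frac{d\btheta}{dt}=\bomega+\gamma\f(\btheta),\qquad
 f_i(\btheta)=\sum_{j=1}^N\sin(\theta_j-\theta_i).
\end{equation}

\begin{define}
A configuration $\btheta$ is a \emph{fully synchronous solution} if
$\bomega+\gamma\f(\btheta)=\0$ and the Jacobian $J=\nabla_\btheta\f$ is negative
semi-definite with a one-dimensional kernel. When the $\chi_i$ are independent
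standard Gaussians, $\psync(\gamma,N)$ is the probability that such a solution
exists.
\end{define}

Put $\varphi(N)=\sqrt{2\ln N}/(N+1)$. In Theorem~\ref{thm:limit} we prove that
\[
 \lim_{N\to\infty}\psync(\delta\varphi(N),N)=
 \begin{cases}0,&0<\delta<1,\\ 1,&\delta\ge1.\end{cases}
\]
This contains the main theorem of~\cite{BDP} (Theorem~4.1 there), which covers
$\delta<1$ and $\delta\ge2$.

The whole proof is in Sections~\ref{sec:stable} and~\ref{sec:limit}. The first
gives deterministic bounds on the coupling, and the second applies them to a
Gaussian sample. The remaining sections are complements and are not used in
that proof. Section~\ref{sec:index} rederives the index and convexity theorems
of~\cite{BDP}, and Section~\ref{sec:scaling} describes the transition on a
finer scale.

\section{Bounds on the Stable Set}\label{sec:stable}

\subsection{Notation}

We write $s_i=\sin\theta_i$ and $c_i=\cos\theta_i$, and set
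\[
 K=\gamma N,\qquad M=\max_i|\omega_i|,\qquad
 \sigma^2=\frac1N\sum_i\omega_i^2\le M^2 .
\]
The matrix $J$ is symmetric, its off-diagonal entries are
$\cos(\theta_i-\theta_j)$, and $J\1=\0$. Therefore
\begin{equation}\label{eq:form}
 -\ip{\x}{J\x}=\frac12\sum_{i,j}\cos(\theta_i-\theta_j)(x_i-x_j)^2
 =\frac12\sum_{i,j}(c_ic_j+s_is_j)(x_i-x_j)^2 .
\end{equation}

\subsection{A stability estimate}

\begin{lem}\label{lem:stable}
Suppose that $\sum_i s_i=0$, that every $c_i\ge0$, and that
\[
 \max_i s_i^2+\frac1N\sum_i s_i^2<1 .
\]
Then $J$ is negative semi-definite with a one-dimensional kernel.
\end{lem}

\begin{proof}
Let $\x\ne\0$ satisfy $\sum_ix_i=0$. Expanding the squares and using
$\sum_ix_i=\sum_is_i=0$, we get
\[
 \frac12\sum_{i,j}(x_i-x_j)^2=N|\x|^2,\qquad
 \frac12\sum_{i,j}s_is_j(x_i-x_j)^2=-\ip{\s}{\x}^2\ge-|\s|^2|\x|^2 .
\]
Since $c_ic_j\ge\min_kc_k^2=1-\max_ks_k^2$, formula~\eqref{eq:form} gives
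\[
 -\ip{\x}{J\x}\ge\Big(N\big(1-\max_ks_k^2\big)-|\s|^2\Big)|\x|^2>0.\qedhere
\]
\end{proof}

\subsection{Upper and lower bounds on $\gamma$}

\begin{prop}\label{prop:bounds}
If $K<M$, there is no stationary solution. If $K^2>M^2+7\sigma^2$, there is a
fully synchronous solution.
\end{prop}

\begin{proof}
The first claim holds because $|\gamma f_i|\le K$. For the second we may assume
$M>0$, since otherwise $\btheta=\0$ works. For $u\ge M$ define
\begin{equation}\label{eq:ansatz}
 \theta_i=\arcsin\frac{\omega_i}{u},\qquad
 r(u)=\frac1N\sum_ic_i=\frac1N\sum_i\sqrt{1-\omega_i^2/u^2}.
\end{equation}
Then $\sum_js_j=0$, so $\gamma f_i=-\gamma s_i\sum_jc_j=-\omega_iKr(u)/u$. Thus
$\btheta$ is stationary whenever $Kr(u)=u$.

Let $u_0=\sqrt{M^2+\sigma^2}$. From $c_i\ge c_i^2$ we get
$r(u_0)\ge1-\sigma^2/u_0^2=M^2/u_0^2$, and from $\sigma\le M$ we get
\[
 u_0^6=(M^2+\sigma^2)^3\le M^4(M^2+7\sigma^2)<M^4K^2 .
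\]
Hence $Kr(u_0)>u_0$. Since $r$ is continuous and $r\le1$, the intermediate
value theorem gives $u>u_0$ with $Kr(u)=u$. For this $u$,
\[
 \max_is_i^2+\frac1N\sum_is_i^2=\frac{u_0^2}{u^2}<1,
\]
and Lemma~\ref{lem:stable} applies.
\end{proof}

\section{Large $N$ limit}\label{sec:limit}

For a Gaussian sample, $M^2$ is close to $2\ln N$ while $\sigma^2$ stays
bounded. The two bounds in Proposition~\ref{prop:bounds} therefore agree to
leading order.

\begin{thm}\label{thm:limit}
Let the natural frequencies be independent standard Gaussians, and let
$\delta>0$.
\begin{itemize}
\item If $\delta<1$, then $\lim_{N\to\infty}\psync(\delta\varphi(N),N)=0$.
\item If $\delta\ge1$, then $\lim_{N\to\infty}\psync(\delta\varphi(N),N)=1$.
\end{itemize}
\end{thm}

\begin{proof}
With $\gamma=\delta\varphi(N)$ we have $K^2=2\delta^2\ln N+o(1)$. Let
$g(t)=e^{-t^2/2}/\sqrt{2\pi}$. We use the elementary bounds
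$g(t+1)\le\P(\chi_1>t)\le g(t)/t$ for $t>0$.

Let $\delta<1$. Synchrony requires $M\le K$. In that case either
$|\bar\chi|>1$, or $\chi_i\le K+1$ for every $i$. As $\bar\chi$ is Gaussian with
variance $1/N$,
\begin{equation}\label{eq:ub}
 \psync(\gamma,N)\le e^{-N/2}+\big(1-g(K+2)\big)^N\le e^{-N/2}+e^{-Ng(K+2)} .
\end{equation}
This tends to $0$, because $Ng(K+2)=N^{1-\delta^2+o(1)}\to\infty$.

Let $\delta\ge1$, and put $t=\sqrt{2\ln N-15}$. For large $N$ we have
$K^2>t^2+14$, so Proposition~\ref{prop:bounds} gives synchrony whenever
$\sigma^2\le2$ and $M\le t$. Since $\sigma^2\le\frac1N\sum_i\chi_i^2$, the law of
large numbers gives $\P(\sigma^2>2)\to0$. Each $\omega_i$ is a centered Gaussian
of variance at most $1$, and $Ng(t)$ does not depend on $N$. Hence
\begin{equation}\label{eq:union}
 \P(M>t)\le\frac{2Ng(t)}{t}\longrightarrow0 .\qedhere
\end{equation}
\end{proof}

\begin{rem}
The bound~\eqref{eq:ub} holds for every $\gamma>0$. For fixed $K$ it shows that
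$\psync(K/N,N)$ decays exponentially in $N$, which
is~\cite[Proposition~4.5]{BDP}.
\end{rem}

\begin{rem}
For the original range $\delta\ge2$, one can omit both Lemma~\ref{lem:stable}
and the law of large numbers. If $K>2M>0$, start instead from $u_0=\sqrt2M$.
Then $r(u_0)\ge1/\sqrt2$, so $Kr(u_0)>u_0$ and there is a root $u>u_0$ of
$Kr(u)=u$. At this root every $|\theta_i|<\pi/4$, so all the weights
in~\eqref{eq:form} are positive and the solution is fully synchronous. Finally,
$K>2t$ for large $N$, so~\eqref{eq:union} finishes the proof. The condition
$K>2M$ itself is known: it follows from~\cite{DB} and is stated in~\cite{Ling}.
\end{rem}

\section{Index Theorem and Convexity}\label{sec:index}

The two structural theorems of~\cite{BDP} were not needed above, but they too
have short proofs. For any configuration, put
\[
 \kappa_i=\sum_j\cos(\theta_j-\theta_i),\qquad
 D=\operatorname{diag}(\kappa_1,\dots,\kappa_N).
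\]
Write $n_+$ and $n_0$ for the numbers of positive and zero eigenvalues of a
symmetric matrix. The proof below is Haynsworth's inertia
argument~\cite{Haynsworth}, which was applied to another Kuramoto stability
problem in~\cite{Hebb}.

\begin{thm}[{\cite[Theorem~2.2]{BDP}}]\label{thm:index}
Suppose that $D$ is invertible, and let $\tau=\sum_i1/\kappa_i$. Then
\[
 n_+(J)=n_+(-D)+\begin{cases}0,&\tau\le2,\\1,&\tau>2,\end{cases}
 \qquad
 n_0(J)=\begin{cases}1,&\tau\ne2,\\2,&\tau=2.\end{cases}
\]
\end{thm}

\begin{proof}
A common rotation of the phases changes neither $J$ nor $D$, so we may assume
that $\sum_is_i=0$ and $R:=\sum_ic_i\ge0$. Then $\kappa_i=Rc_i$. Let $U$ be the
$N\times2$ matrix with rows $(c_i,s_i)$. We have $J=-D+UU^t$ and
\[
 U^tD^{-1}U=\frac1R
 \begin{pmatrix}\sum_ic_i&\sum_is_i\\ \sum_is_i&\sum_i(1-c_i^2)/c_i\end{pmatrix}
 =\begin{pmatrix}1&0\\0&\tau-1\end{pmatrix}.
\]
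Consider the quadratic form $-\ip{\x}{D\x}+2\ip{\x}{U\y}-|\y|^2$ on
$\R^N\times\R^2$. Completing the square in $\y$, or else in $\x$, gives
\[
 \ip{\x}{J\x}-|\y-U^t\x|^2=-\ip{\x'}{D\x'}+(\tau-2)y_2^2,
 \qquad \x'=\x-D^{-1}U\y .
\]
Both counts now follow from Sylvester's law of inertia.
\end{proof}

The next statement is a reformulation of the exact criteria
in~\cite{AR,MS,VM}. For $u\ge M$ let
\[
 G(u,\bomega)=\gamma\sum_j\sqrt{u^2-\omega_j^2}-u^2 .
\]
Each square root is the geometric mean of $u-\omega_j$ and $u+\omega_j$. Hence
$G$ is jointly concave on the convex cone $\{(u,\bomega):u\ge\max_j|\omega_j|\}$.

\begin{prop}\label{prop:exact}
A fully synchronous solution exists if and only if $G(u,\bomega)>0$ for some
$u\ge M$.
\end{prop}

\begin{proof}
If $J$ is negative semi-definite, then $1-\kappa_i=J_{ii}\le0$. So by
Theorem~\ref{thm:index}, a stationary solution is fully synchronous exactly when
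all $\kappa_i>0$ and $\tau<2$. After the rotation used above, stationarity
reads $\omega_i=us_i$ with $u=\gamma R$. The stationary solutions with all
$\kappa_i>0$ are therefore the configurations~\eqref{eq:ansatz} with $u>M$ and
$G(u,\bomega)=0$. At such a root,
\[
 \partial_uG=\gamma\sum_j\frac1{c_j}-2u=u(\tau-2).
\]
As a function of $u$, $G$ is concave and tends to $-\infty$. It thus has a root
$u>M$ with negative slope if and only if it is positive somewhere.
\end{proof}

\begin{corr}[{\cite[Theorem~2.5]{BDP}}]
For fixed $\gamma$, the set of mean-zero $\bomega$ that admit a fully
synchronous solution is convex.
\end{corr}

\begin{proof}
It is the projection of the convex set
$\{(u,\bomega):\sum_i\omega_i=0,\ u\ge M,\ G>0\}$.
\end{proof}

\section{Scaling and Extreme Value Statistics}\label{sec:scaling}

The logarithm in $\varphi(N)$ is attributed in~\cite{BDP} to the extreme values
of the frequencies, and the bounds of~\cite{BCD} develop that idea.
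Proposition~\ref{prop:exact} makes the connection exact in the limit.

\begin{thm}\label{thm:gumbel}
Fix $x\in\R$. If $(\gamma N)^2=2\ln N-\ln(\pi\ln N)+1+2x$, then
\[
 \lim_{N\to\infty}\psync(\gamma,N)=\exp(-e^{-x}).
\]
\end{thm}

\begin{proof}
Since $G=u\,(Kr(u)-u)$, synchrony holds exactly when
$K>K_*:=\inf_{u>M}u/r(u)$. By the Cauchy--Schwarz inequality,
$r(u)^2\le1-\sigma^2/u^2$. Hence $u^2/r(u)^2\ge u^2+\sigma^2$, and
$K_*^2\ge M^2+\sigma^2$.

In the other direction $K_*\le M/r(M)$. The inequality
$\sqrt{1-y}\ge1-y/2-y^2/2$ on $[0,1]$ gives
\[
 r(M)\ge1-\frac{\sigma^2}{2M^2}-\frac{\mu}{2M^4},\qquad
 \mu=\frac1N\sum_i\omega_i^4 .
\]
In probability, $\sigma^2\to1$, $\mu\to3$ and $M\to\infty$. The two bounds on
$K_*$ therefore show that $K_*^2-M^2\to1$ in probability. Moreover, $M$ differs
from $\max_i|\chi_i|$ by at most $|\bar\chi|$, and $M\bar\chi\to0$ in probability
by~\eqref{eq:union}. Thus
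\[
 K_*^2-\max_i\chi_i^2\longrightarrow1\quad\text{in probability}.
\]

Finally, for $t=\sqrt{2\ln N-\ln(\pi\ln N)+2x}$ we have
$N\,\P(|\chi_1|>t)\sim2Ng(t)/t\to e^{-x}$. So
$\P(\max_i\chi_i^2\le t^2)\to\exp(-e^{-x})$ for every $x$. This limit is
continuous in $x$, and the theorem follows.
\end{proof}

The endpoint $\delta=1$ of Theorem~\ref{thm:limit} corresponds to
$x=\frac12\ln\ln N+O(1)$. It lies above the transition window, but leaves it
very slowly as $N$ grows.

\end{document}
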